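\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{para}{}[section]
\newtheorem{thm}[para]{Theorem}
\newtheorem{prop}[para]{Proposition}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{fact}[para]{Fact}
\newtheorem*{question}{Question}
\newtheorem*{ThmA}{Theorem \ref{degree}}
\newtheorem*{ThmB}{Theorem \ref{links}}
\newtheorem*{ThmC}{Theorem \ref{knots}}
\theoremstyle{remark}
\newtheorem{remark}[para]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[para]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\sfa}{{\sf a}}
\newcommand{\sfc}{{\sf c}}
\newcommand{\f}{{\sf f}}
\newcommand{\g}{{\sf g}}
\newcommand{\h}{{\sf h}}
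\newcommand{\sfk}{{\sf k}}
\newcommand{\m}{{\sf m}}
\newcommand{\p}{{\sf p}}
\newcommand{\sfr}{{\sf r}}
\newcommand{\s}{{\sf s}}
\newcommand{\sft}{{\sf t}}
\newcommand{\w}{{\sf w}}

\begin{document}

\title{Hidden extensions: least degree, rigidity, and knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chesebro and DeBlois showed that a mutation of the boundary of each of their tangles $T_n$ has a hidden extension over an $11$-sheeted cover of the tangle complement, and of certain link complements containing it. We find all hidden symmetries of these manifolds and prove that $11$ is the least degree. We then characterize the hyperbolic links over which the hidden extension extends; none is a knot. Finally, for all sufficiently large $n$ we prove that no hyperbolic knot containing $T_n$ has hidden symmetries.
\end{abstract}

\maketitle

A homeomorphism between connected finite covers of a manifold $M$ is a \textit{hidden symmetry} of $M$ if it is not homotopic to a lift of a self-homeomorphism of $M$. For the hyperbolic manifolds considered here the two covers have the same number of sheets, which we call the \textit{degree}.

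Hidden symmetries are scarce among knot complements. Neumann--Reid showed that a hyperbolic knot complement can have them only if it covers an orbifold with a rigid cusp \cite[Prop.~9.1]{NR}. For three decades the figure-eight and the two dodecahedral knots were the only examples, until DeBlois--Gharagozlou--Hoffman found four more \cite{DGH}. Hidden symmetries have been excluded for the other two-bridge knots \cite{RW}, for sufficiently twisted knots \cite{HMW}, and for many families obtained by Dehn filling \cite{CDM,CDHMMW,Mon}. Chesebro--DeBlois proposed building examples from tangles, using the following notion.

\begin{dfn}[\cite{CD17}]
Let $\phi$ be a self-homeomorphism of a surface $F\subset M$. A hidden symmetry $M_1\to M_2$ of $M$ is a \textit{hidden extension} of $\phi$ if its restriction to some component of the preimage of $F$ is a lift of $\phi$.
\end{dfn}

Their examples use a two-string tangle $S$ in $B^3$ and a four-string tangle $T$ in $S^2\times I$. Attaching $n\geq 1$ copies of $T$ to $S$ gives a two-string tangle $T_n$, and capping off $T_k$ with the mirror image of $S$ gives a link $L_k$. The pieces meet along spheres $S^{(0)},S^{(1)},\dots$, each with four numbered punctures. The main results of \cite{CD17}, Theorems 1.8 and 2.9 there, give the mutation $(1\,3)(2\,4)$ of $S^{(n)}$ a hidden extension of degree $11$ over $B^3-T_n$ and extend it over $S^3-L_k$ for $k>n$. Whether $11$ is least is left open in \cite[Remark 2.10]{CD17}. Our first result shows that it is, even among all hidden symmetries.

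\newcommand\Degree{Let $X$ be $B^3-T_n$ or $S^3-L_k$, where $n,k\geq 1$. Every hidden symmetry of $X$ has degree divisible by $11$ or by $12$. Let $F$ be $\partial X$ in the first case, and any $S^{(j)}-L_k$ in the second. Exactly three mapping classes of $F$ have hidden extensions over $X$: the mutation $(1\,3)(2\,4)$, for which the least degree is $11$, and two orientation-reversing involutions, for which it is $12$.}
\begin{ThmA}\Degree\end{ThmA}

Problem 2 of \cite{CD17} asks which links containing a given tangle admit a further extension of its hidden extension. We answer this for every $T_n$ and all hyperbolic links. Below, $\Delta_n$ is the Kleinian group uniformizing $B^3-T_n$ with totally geodesic boundary, and $H_{2n}$ is an explicit group containing it with index $12$; see Section \ref{models}.

\newcommand\Links{Let $L$ be a hyperbolic link containing $T_n$, where $n\geq1$, and write $S^3-L=\mathbb{H}^3/\Gamma$. The following are equivalent.
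\begin{enumerate}
\item Some hidden symmetry of $B^3-T_n$ extends over a finite cover of $S^3-L$.
\item The degree $11$ hidden extension of $(1\,3)(2\,4)$ is the restriction of a hidden symmetry of $S^3-L$.
\item The surface $S^{(n)}-L$ is totally geodesic up to isotopy, and when $\Gamma$ is conjugated so that the subgroup carried by $B^3-T_n$ is $\Delta_n$, the group $\langle\Gamma,H_{2n}\rangle$ is discrete.
\end{enumerate}
If these hold then the two strings of $T_n$ lie in different components of $L$. In particular $L$ is not a knot.}
\begin{ThmB}\Links\end{ThmB}

So Theorem 2.9 of \cite{CD17} has no analog for any knot. Chesebro and DeBlois suspected more: that no knot containing $T_n$ has hidden symmetries at all. We prove this for all but finitely many $n$, with no hypothesis on the rest of the knot. By a \textit{stack of height $n$} we mean $n$ copies of $T$ glued end to end as in $T_n$, where each gluing may be altered by a mutation.

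\newcommand\Knots{There exists $N$ such that if a hyperbolic link $L$ contains a stack of height at least $N$, then every orbifold covered by $S^3-L$ has a non-rigid cusp. In particular, for $n\geq N$ no hyperbolic knot containing $T_n$ has hidden symmetries.}
\begin{ThmC}\Knots\end{ThmC}

(In the last sentence hidden symmetries preserve orientation, as in the criterion of \cite{NR}.) The spheres of the stack need not be totally geodesic in $S^3-L$. We show that the middle of a tall stack is nevertheless close to the totally geodesic structure, and that near this structure a rigid cusp violates Shimizu's lemma. Contraction by the skinning map is an idea of Thurston and McMullen \cite{McM}. Obstructing rotations of a cusp through its horoball pattern is a familiar strategy, used for instance in \cite{Mil}.

The constant $N$ comes from Thurston's bounded image theorem and we have not computed it. Thus the following remains open.

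\begin{question} Does Theorem \ref{knots} hold with $N=1$?\end{question}

\section{Degrees of hidden extensions}

In Section \ref{models} we collect what we need from \cite{CD14} and \cite{CD17}. In Section \ref{counting} we prove Theorem \ref{degree}.

\subsection{The geometric models}\label{models}
We use the upper half space model. Put $\theta=i\sqrt2$, let $\calh=\mathbb{R}\times(0,\infty)$, and let $\calh_j=\calh-2j\theta$. We write $C(\Gamma)$ for the convex core of $\mathbb{H}^3/\Gamma$, and use a bar for entrywise complex conjugation. Let $\sfr$ be the reflection $z\mapsto-\bar z$, and set
\begin{align*}
\s=\f&=\mat{1}{0}{-1}{1}, & \sft&=\mat{2i}{2-i}{i}{1-i}, & \g&=\mat{-1+\theta}{1-2\theta}{-2}{3-\theta}, & \h&=\mat{2\theta}{-3-\theta}{-3+\theta}{-3\theta},\\
\sfc&=\mat{1}{\theta}{0}{1}, & \f_0&=\mat1101, & \sfa_0&=\mat{0}{-1}{1}{-1}, & \m&=\mat{-3}{5}{-2}{3}.
\end{align*}
Let $\sfa_j=\sfc^{-j}\sfa_0\sfc^j$. Then $\f=\sfa_0\f_0\sfa_0^{-1}$, and $\Pi_j=\langle \sfa_{2j},\f_0\rangle$ is the conjugate of $\Pi_0=\PSL(\Z)$ by $\sfc^{-2j}$. The group $\widehat\Pi_j=\langle\Pi_j,\sfr\rangle\cong\mathrm{PGL}_2(\Z)$ acts on $\calh_j$ as the $(2,3,\infty)$ reflection group, which is maximal among discrete groups of isometries of the plane.

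The tangle $T$ is the double of a tangle $T_0\subset S^2\times I$ across one boundary sphere. Each of the four strings of $T_0$ joins the two boundary spheres. Its complement $M_{T_0}$ has boundary components $\partial_\pm M_{T_0}$, and the complement $M_T$ of $T$ is the double across $\partial_+M_{T_0}$. The next statement is taken from \cite[\S\S2--3]{CD14} and \cite[\S1.1]{CD17}.

\begin{prop}\label{groups}
\begin{enumerate}
\item The complements of $S$, $T_0$, $T$ and $T_n$ are the convex cores, with totally geodesic boundary, of
\begin{align*}
\Delta_0&=\langle\s,\sft\rangle, & \Gamma_{T_0}&=\langle\f,\g,\h\rangle,\\
\Gamma_T&=\langle\Gamma_{T_0},\sfc^{-2}\overline\Gamma_{T_0}\sfc^2\rangle, & \Delta_n&=\langle\Delta_0,\ \sfc^{-2j}\Gamma_T\sfc^{2j}\ (0\le j<n)\rangle.
\end{align*}
The group $\Gamma_{T_0}$ is free on $\f,\g,\h$. If $R$ is the reflection in $\calh-k\theta$, then $\Gamma_k=\langle\Delta_k,R\Delta_0R\rangle$ uniformizes $S^3-L_k$ and is normalized by $R$.
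\item The stabilizer $\Lambda$ of $\calh$ in $\Delta_0$, and in $\Gamma_{T_0}$, is generated by
$$\p_1=\f^{-1},\qquad \p_2=\f\g^{-1}\f^{-1}\h^{-1}\g=\f_0^{-5},\qquad \p_3=\w\g^{-1}\w^{-1}=\mat{-14}{25}{-9}{16},$$
where $\w=\g^{-1}\f^{-1}\h$. These and $\p_4=\p_1\p_2\p_3^{-1}$ are meridians of the four punctures of $\calh/\Lambda=\partial_-M_{T_0}$. The strings of $S$ join $1$ to $3$ and $2$ to $4$.
\item The punctured sphere $S^{(j)}$ is $\calh_j/\Lambda^{(j)}$, where $\Lambda^{(j)}=\sfc^{-2j}\Lambda\sfc^{2j}$. On it, $\m^{(j)}=\sfc^{-2j}\m\sfc^{2j}$ induces the mutation $(1\,3)(2\,4)$.
\item The involution $\sfk(z)=-z-1-\theta$ normalizes $\Gamma_{T_0}$ and exchanges $\partial_\pm M_{T_0}$. Up to an inner automorphism it acts by $\f\leftrightarrow\g$, $\h\mapsto\h^{-1}$.
\end{enumerate}
\end{prop}

Let $\widehat H_n$ be generated by the reflections in $\calh+i/2$, $i\calh$, $i\calh+1/2$, and the unit hemispheres centered at $0,-\theta,\dots,-n\theta$. Let $H_n$ be its orientation-preserving subgroup, and let $H_{T_0}=\langle\sfa_0,\sfa_1,\f_0\rangle$. The following comes from Lemmas 1.6 and 2.1--2.4 of \cite{CD17}.

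\begin{prop}\label{orbifolds}
\begin{enumerate}
\item $H_n$ is discrete and contains $\f_0,\sfa_0,\dots,\sfa_n$. The group $H_{2n}$ contains $\Delta_n$ with finite index, and $\partial C(H_{2n})=\calh_n/\Pi_n$.
\item $H_0<\PSL(\Z[i])$, and $[H_0:\Delta_0]=[H_{T_0}:\Gamma_{T_0}]=[\Pi_0:\Lambda]=12$.
\item The element $\h$ acts on the twelve cosets in $H_{T_0}/\Gamma_{T_0}$ as an $11$-cycle.
\end{enumerate}
\end{prop}

Comparing the connected boundaries of the convex cores gives $[H_{2n}:\Delta_n]=12$. For the links, let $\widehat K_k=\langle\widehat H_{2k},R\widehat H_0R\rangle$, with orientation-preserving subgroup $K_k$. This is the reflection group of the polyhedron obtained from that of $\widehat H_{2k}$ by adding the face $R(\calh+i/2)$. The planes $\calh-j\theta$ cut $\mathbb{H}^3/K_k$ into two copies of $C(H_0)$ and $2k$ copies of $C(H_{T_0})$. Comparing volumes gives $[K_k:\Gamma_k]=12$.

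We write $\Comm(\Gamma)$ for the commensurator in $\mathrm{Isom}(\mathbb{H}^3)$. By Mostow--Prasad rigidity, applied to doubles if there is boundary, a hidden symmetry of a finite-volume $C(\Gamma)$ with empty or totally geodesic boundary is represented by some $\gamma\in\Comm(\Gamma)$ that does not normalize $\Gamma$. Its degree is a multiple of
$$d(\gamma)=[\Gamma:\Gamma\cap\gamma^{-1}\Gamma\gamma],$$
and $\gamma$ represents one of degree exactly $d(\gamma)$.

We will also use the following twice.

\begin{fact}\label{nonarith} A non-cocompact lattice $\Gamma$ containing $\Delta_1$ has discrete commensurator.\end{fact}

Indeed its invariant trace field contains $(\tr\sft)^2=2i$ and $(\tr\f\g)^2=-7+4\theta$, so is not imaginary quadratic. Thus $\Gamma$ is not arithmetic, and Margulis's theorem applies; see \cite{MR}.

\subsection{Counting sheets}\label{counting}
We first find the commensurators. For the links this was done in \cite[\S6]{CD14}; we include a short proof to have the statement in our notation.

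\begin{lemma}\label{commensurators}
For $n,k\geq1$, $\Comm(\Delta_n)=\widehat H_{2n}$ and $\Comm(\Gamma_k)=\widehat K_k\rtimes\langle R\rangle$.
\end{lemma}

\begin{proof}
The group $\Comm(\Delta_n)$ contains $\widehat H_{2n}$ and preserves the convex hull of the limit set of $\Delta_n$. The stabilizer of this hull is a proper closed subgroup of $\mathrm{Isom}(\mathbb{H}^3)$. Its identity component is normalized by $\Delta_n$, which is Zariski dense in the simple real Lie group $\PSL(\C)$, so the stabilizer is discrete. Now $H_{2n}$ is transitive on the boundary planes of the hull. The stabilizer of $\calh_n$ in $\Comm(\Delta_n)$ preserves its sides and contains $\widehat\Pi_n$, so it equals $\widehat\Pi_n$ by maximality. This gives the first claim.

The group $G=\widehat K_k\rtimes\langle R\rangle$ is generated by the reflections in four vertical planes and in the unit hemispheres centered at $0,\dots,-k\theta$. The polyhedron that these bound has $\infty$ as its only ideal vertex. By Fact \ref{nonarith} it follows that $\Comm(\Gamma_k)=G\cdot Q$, where $Q$ is the stabilizer of $\infty$ in $\Comm(\Gamma_k)$, and that $Q$ acts on $\C$ by Euclidean isometries.

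Hence $Q$ permutes the $G$-translates of a horoball centered at $\infty$. The largest of those with finite center are centered at the translates of $0,\dots,-k\theta$ by $G\cap Q$. These points form a set $\Z+iY$, where the gaps in $Y\subset\mathbb{R}$ repeat the pattern of one gap of length $1$ followed by $2k$ of length $\sqrt2$. The Euclidean symmetries of this set are generated by the reflections in the four vertical planes. So $Q<G$.
\end{proof}

\begin{lemma}\label{cosets}
Let $(\Gamma,K)$ be $(\Delta_n,H_{2n})$ or $(\Gamma_k,K_k)$. Then $\Gamma$ is a maximal subgroup of $K$. Each of $K-\Gamma$ and $K\sfr$ is a single double coset of $\Gamma$, with $d=11$ on the first and $d=12$ on the second.
\end{lemma}

\begin{proof}
By Proposition \ref{orbifolds}(3), $H_{T_0}$ is $2$-transitive on $H_{T_0}/\Gamma_{T_0}$, so $\Gamma_{T_0}$ is maximal in $H_{T_0}$. As $\Gamma$ is torsion-free, $\Gamma\cap H_{T_0}=\Gamma_{T_0}$. Both indices being $12$, the map $H_{T_0}/\Gamma_{T_0}\to K/\Gamma$ is a bijection. Therefore $\h\in\Gamma$ cyclically permutes the eleven nontrivial cosets in $K/\Gamma$. Since $d(\gamma)$ is the size of the $\Gamma$-orbit of $\gamma^{-1}\Gamma$, this proves maximality and the claims about $K-\Gamma$.

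Since $\Gamma\cap\Pi_0=\Gamma_{T_0}\cap\Pi_0=\Lambda$, the subgroup $\Pi_0$ of $H_0$ is transitive on $K/\Gamma$. So $\Gamma\cap H_0$ has index $12$ in $H_0$ and equals $\Delta_0$. As $\sfr$ normalizes $H_0$, we get $\Delta_0\cap\sfr\Gamma\sfr=\Delta_0\cap\sfr\Delta_0\sfr$.

Modulo $1+2i$, both $\s$ and $\sft$ lie in the lower triangular unipotent subgroup of $\PSL(\mathbb{F}_5)$, which has index $12$. Hence $\sfr\Delta_0\sfr$ maps into that subgroup modulo $1-2i$. But $\sft\equiv\mat1433$ modulo $1-2i$. So the images of $\s$ and $\sft\s\sft^{-1}$ are unipotents with distinct fixed lines, and they generate $\PSL(\mathbb{F}_5)$. Thus $[\Delta_0:\Delta_0\cap\sfr\Delta_0\sfr]\geq12$, and $\Delta_0$ is already transitive on the twelve cosets in $K\sfr/\Gamma$.
\end{proof}

\begin{thm}\label{degree}\Degree\end{thm}

\begin{proof}
Write $X=C(\Gamma)$. The first assertion follows from Lemmas \ref{commensurators} and \ref{cosets}, since multiplying by $R$ does not change $d$ in the link case.

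Let $F=\calh_j/\Lambda^{(j)}$, and suppose that $\gamma$ represents a hidden extension of $\phi$. We argue first as in \cite[Remark 2.10]{CD17}. After multiplying $\gamma$ on both sides by elements of $\Gamma$, it preserves $\calh_j$, and conjugation by $\gamma$ agrees with $\phi_*$ on a finite-index subgroup of $\Lambda^{(j)}$. For $\lambda\in\Lambda^{(j)}$, the elements $\gamma\lambda\gamma^{-1}$ and $\phi_*(\lambda)$ then conjugate a finite-index subgroup of $\Lambda^{(j)}$ in the same way. Such a subgroup has trivial centralizer in $\PSL(\C)$, so they are equal. Thus $\gamma$ normalizes $\Lambda^{(j)}$ and induces $\phi$.

The stabilizer of $\calh_j$ in $\Comm(\Gamma)$ is discrete and contains $\widehat\Pi_j$. By maximality, $\gamma$ lies in $\widehat\Pi_j$ or is the product of an element of $\widehat\Pi_j$ with the reflection in $\calh_j$. The latter can happen only in the link case, and only if that reflection lies in $\Comm(\Gamma_k)$. The mirrors of $\Comm(\Gamma_k)$ parallel to $\calh$ lie over the lines $\mathrm{Im}\,z=\frac12+l(\frac12+k\sqrt2)$ for $l\in\Z$. So then $2j=k$ and the reflection is $R$. It normalizes $\Gamma_k$ and fixes $F$ pointwise, so we may discard it and assume $\gamma\in\widehat\Pi_j$.

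The generators of $\Lambda$ are lower triangular unipotent modulo $5$, up to sign. Since $\Lambda$ has index $12$, it consists of all such elements of $\PSL(\Z)$. Its normalizer in $\mathrm{PGL}_2(\Z)$ therefore consists of the matrices that are lower triangular modulo $5$. The quotient by $\Lambda$ is a Klein four-group, represented by $1$, $\m$, $\sfr$ and $\m\sfr$. The trivial class normalizes $\Gamma$, so up to $\Lambda^{(j)}$ the element $\gamma$ is $\m^{(j)}$, $\sfr$ or $\m^{(j)}\sfr$. The first is not in $\Gamma$, as it has order two. By Lemma \ref{cosets}, $d(\gamma)$ is respectively $11$, $12$ or $12$.

Conversely, for each of these $\gamma$ the group $\Gamma\cap\gamma^{-1}\Gamma\gamma$ contains $\Lambda^{(j)}$. So $F$ lifts to the corresponding cover, and $\gamma$ induces a hidden extension of degree $d(\gamma)$.
\end{proof}

The proof shows that the degree $11$ hidden extension is unique: it is induced by $\m^{(n)}$ on $C(\Delta_n\cap\m^{(n)}\Delta_n\m^{(n)})$.

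\section{Extending over link complements}

The outermost sphere of $T_n$ may be compressible in the complement of a link containing it. In Section \ref{compress} we show that this does not persist past one copy of $T$. We prove Theorem \ref{links} in Section \ref{rigidity}.

\subsection{Incompressibility}\label{compress}
A \textit{slope} on a four-punctured sphere is the isotopy class of a simple closed curve with two punctures on each side. Let $\alpha_-$ be the slope on $\partial_-M_{T_0}$ represented by $\p_1\p_2$, and let $\alpha_+$ be its image in $\partial_+M_{T_0}$ under $\sfk$.

\begin{lemma}\label{slopes}
Let $\alpha$ be a slope on $\partial_-M_{T_0}$ and $\beta$ a slope on $\partial_+M_{T_0}$. If $\beta$ lies in the normal closure of $\alpha$ in $\Gamma_{T_0}$, then $\alpha=\alpha_-$ and $\beta\neq\alpha_+$. The same holds with the signs exchanged.
\end{lemma}

\begin{proof}
We first compute the fundamental group of the double cover $W$ of $S^2\times I$ branched over $T_0$. The group $\Gamma_{T_0}$ is free on $\f$, $\g$ and $\p=\p_2$. Modulo the squares of these meridians,
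$$\w=\g\f\g\p\f\g\f,\qquad \p_3=\w\g\w^{-1},\qquad\p_4=\f\p\p_3.$$
The even words in $\Z_2*\Z_2*\Z_2$ form a free group on $x=\f\g$ and $y=\f\p$. In it,
$$z:=\f\p_3=(\f\g)(\f\g)(\p\f)(\g\f)(\g\f)(\g\f)(\p\g)(\f\g)=x^2y^{-1}x^{-3}y^{-1}x^2.$$
Since $\f$ inverts $y$ and $z$, we have $\p_4^2=(y\f z)^2=yz^{-1}y^{-1}z$. Thus $\pi_1W=\langle x,y\mid[y,z]\rangle$, and $y,z$ form a basis for the torus over $\partial_-M_{T_0}$. The slope $\alpha$ lifts to a primitive class $y^az^b$, and $b=0$ exactly when $\alpha=\alpha_-$.

Suppose that $b\ne0$, say $b>0$. In a free group on two letters $Y,Z$, choose a primitive word $u$ with exponent sums $(a,b)$ in which each letter appears with only one sign. The normal closure of $u$ contains $[Y,Z]$. So the Dehn filling of $W$ along $y^az^b$ has group $\langle x,y\mid u(y,z)\rangle$.

By hypothesis a lift of $\beta$ is trivial in this group. The remaining boundary torus therefore compresses, and the group has $\Z$ as a free factor. For a two-generator, one-relator group this forces the relator to be a power of a primitive element \cite[Props.~II.5.10, II.5.13]{LS}. A cyclically reduced primitive word in $x,y$ never contains both $x$ and $x^{-1}$ \cite{CMZ}. But $z$ begins and ends with $x^2$, so $u(y,z)$ is cyclically reduced as written, and it contains both. This contradiction gives $\alpha=\alpha_-$.

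Finally, $\p_1\p_2$ is conjugate to $(\h\f)^{-1}$, so $\alpha_+$ is represented by $(\h^{-1}\g)^{-1}$. The quotient of $\Gamma_{T_0}$ by $\h\f$ is free on $\f$ and $\g$, and there $\h^{-1}\g=\f\g\neq1$. So $\beta\ne\alpha_+$. Applying $\sfk$ exchanges the signs.
\end{proof}

\begin{lemma}\label{incompressible}
Let $U$ be a tangle in $B^3$ with four endpoints, possibly with closed components. If $U$ is glued in any way to one end of $T$, then the complement of the resulting tangle has incompressible boundary.
\end{lemma}

\begin{proof}
First glue $U$ to either end of $T_0$, and let $V$ be the complement of the result. If $B^3-U$ has incompressible boundary then so does $V$, by van Kampen's theorem.

Otherwise a slope $\alpha$ on $F=\partial(B^3-U)$ bounds a disk. The disk splits $\pi_1(B^3-U)$ as a free product, with one arc of $U$ on each side. Taking linking numbers with the two arcs extends the quotient map $\pi_1F\to\pi_1F/\langle\!\langle\alpha\rangle\!\rangle\cong\Z*\Z$ over $\pi_1(B^3-U)$. Hence $\Gamma_{T_0}\to\Gamma_{T_0}/\langle\!\langle\alpha\rangle\!\rangle$ extends over $\pi_1V$. So any slope $\beta$ that compresses in $V$ lies in the normal closure of $\alpha$, and Lemma \ref{slopes} applies.

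Now attach the two halves of $T$ one at a time. The first is attached along $\partial_-M_{T_0}$, so any slope that compresses afterward differs from $\alpha_+$. The second is attached along $\partial_+M_{T_0}$, matching $\alpha_+$ with $\alpha_+$. The new boundary could compress only if $\alpha_+$ compressed at the previous stage.
\end{proof}

\subsection{The proof of rigidity}\label{rigidity}
We say that a hidden symmetry $\Psi$ of $X\subset M$ \textit{extends over a finite cover of $M$} if there is a homeomorphism $M_1\to M_2$ of finite covers of $M$ that takes a component of the preimage of $X$ in $M_1$ to one in $M_2$ by a lift of $\Psi$.

\begin{thm}\label{links}\Links\end{thm}

\begin{proof}
Write $\Delta=\Delta_n$ and $H=H_{2n}$. It is clear that (2) implies (1).

Assume (1), and let $\rho\colon\Delta\to\Gamma$ be induced by the inclusion of $B^3-T_n$. By Lemma \ref{incompressible}, $S^{(n-1)}-L$ is incompressible in $S^3-L$, so $\rho(\Delta)$ is non-elementary. The hidden symmetry is represented by some $\gamma\in\widehat H_{2n}$ not normalizing $\Delta$, and its extension by some $\gamma'\in\Comm(\Gamma)$. With compatible base points,
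$$\rho(\gamma\delta\gamma^{-1})=\gamma'\rho(\delta)\gamma'^{-1}$$
for all $\delta$ in a finite-index subgroup of $\Delta$.

Let $E$ be the set of $x\in H$ for which some orientation-preserving $x'\in\Comm(\Gamma)$ satisfies $\rho(x\delta x^{-1})=x'\rho(\delta)x'^{-1}$ on a finite-index subgroup of $\Delta$. A non-elementary group has trivial centralizer in $\PSL(\C)$, so $x'$ is unique. It follows that $E$ is a subgroup and that $\hat\rho(x)=x'$ is a homomorphism extending $\rho$. The displayed equation shows that $E$ contains $\gamma\Delta\gamma^{-1}$, an index $12$ subgroup of $H$ other than $\Delta$. By the maximality in Lemma \ref{cosets}, $E=H$.

The element $\hat\rho(\f_0)$ is parabolic, because $\f_0$ is conjugate in $H$ to the meridian $\f$. Normalize it to be $\mat1101$. The elements $\sfa_{2n}$ and $\sfa_{2n}\f_0$ have orders $3$ and $2$. Neither is killed by $\hat\rho$, or $\hat\rho(\f_0)$ would have finite order. So the lift of $\hat\rho(\sfa_{2n})$ with trace $-1$ has lower left entry $1$, and conjugating by a translation makes it $\sfa_0$. Thus $\hat\rho|_{\Pi_n}$ is conjugate to the inclusion, and $\rho|_{\Lambda^{(n)}}$ is faithful and Fuchsian.

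The embedded surface $S^{(n)}-L$ is therefore isotopic to a totally geodesic one. (It cannot double cover a one-sided surface, since $S^3$ contains no projective plane.) So $B^3-T_n$ inherits a hyperbolic structure with totally geodesic boundary. By rigidity we may conjugate so that $\rho$ is the inclusion of $\Delta$, and then by uniqueness $\hat\rho$ is the inclusion of $H$. Hence $\langle\Gamma,H\rangle<\Comm(\Gamma)$, which is discrete by Fact \ref{nonarith}. This is (3).

Now assume (3). Then $\Gamma$ has finite index in $\langle\Gamma,H\rangle$, so the involution $\m^{(n)}$ normalizes the finite-index subgroup $\Gamma'=\Gamma\cap\m^{(n)}\Gamma\m^{(n)}$. It preserves the convex hull of the limit set of $\Delta$. The stabilizer of this hull is $\Delta$ in $\Gamma$, so it is $\Delta\cap\m^{(n)}\Delta\m^{(n)}$ in $\Gamma'$. Thus the isometry of $\mathbb{H}^3/\Gamma'$ induced by $\m^{(n)}$ restricts to the degree $11$ hidden extension. It is hidden because $\m^{(n)}$, failing to normalize $\Delta$, cannot normalize $\Gamma$. This is (2).

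Finally suppose that (3) holds and both strings lie in one component of $L$. Then $\p_2=\f_0^{-5}$ is conjugate in $\Gamma$ to $\p_1^{\pm1}$, and so in $\langle\Gamma,H\rangle$ to $\f_0^{\pm1}$. The conjugating element is loxodromic and shares the fixed point $\infty$ with the parabolic $\f_0$. This is impossible in a discrete group.
\end{proof}

\section{Tall stacks}

In this section we prove Theorem \ref{knots}. We first show that structures on $M_T$ near the totally geodesic one are incompatible with rigid cusps. Then we show that such a structure occurs in every tall stack.

\subsection{An obstruction to rigid cusps}
An orientable cusp is \textit{rigid} if its cross-section is $S^2(2,3,6)$, $S^2(3,3,3)$ or $S^2(2,4,4)$. Its group then contains a rotation of order $3$ or $4$. We use Shimizu's lemma in the following form: if parabolics $A,B\in\mathrm{SL}_2(\C)$ of trace $2$ generate a discrete group, then $\tr AB-2$ is zero or has modulus at least $1$.

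\begin{lemma}\label{obstruction}
There is a meridian $e_0\in\Gamma_T$ with the following property. Suppose that $\rho\colon\Gamma_T\to\PSL(\C)$ takes meridians to parabolics and is close enough to the inclusion, up to conjugacy. Then no Kleinian group containing $\rho(\Gamma_T)$ has a rotation of order $3$ or $4$ fixing the fixed point of $\rho(e_0)$.
\end{lemma}

\begin{proof}
The involution $\sfk$ takes $\calh-\theta$ to $\calh$, so it conjugates $\Gamma_T$ to $\langle\Gamma_{T_0},\overline\Gamma_{T_0}\rangle$. We work in the latter group, with the meridians
$$e_0=\p_3,\qquad e_1=\w\f\w^{-1},\qquad e_2=\bar e_1.$$
Let $A_j$ be the lift of $\rho(e_j)$ with trace $2$. For $\kappa\in\C$ put
$$\tau_\kappa=I+\kappa(A_0-I),\qquad t_\kappa(\rho)=\tr(A_1\tau_\kappa A_2\tau_\kappa^{-1})-2.$$
The function $t_\kappa$ is continuous and invariant under conjugation. We evaluate it at the inclusion.

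For $u,v\in\C^2$ write $[u,v]$ for their determinant, and let $A_u$ be the parabolic $v\mapsto v+[u,v]u$. Then $\tr A_uA_v=2-[u,v]^2$. We have $\f=A_{(0,1)}$, and $\w$ takes $(0,1)$ to $(8-2\theta,5-\theta)$. So $e_j=A_{v_j}$ for
$$v_0=(5,3),\qquad v_1=(8-2\theta,\,5-\theta),\qquad v_2=(8+2\theta,\,5+\theta).$$
Here $[v_0,v_1]=1+\theta$, $[v_0,v_2]=1-\theta$ and $[v_1,v_2]=-4\theta$. Therefore
$$[v_1,\tau_\kappa v_2]=[v_1,v_2]+\kappa[v_0,v_2][v_1,v_0]=-4\theta-3\kappa,$$
and $t_\kappa=-(4\theta+3\kappa)^2$ at the inclusion. In particular,
$$t_{-i\sqrt3}=(4\sqrt2-3\sqrt3)^2\approx0.21,\qquad t_{-2i}=(6-4\sqrt2)^2\approx0.12.$$
So for $\rho$ near the inclusion, $0<|t_\kappa(\rho)|<1$ for both of these $\kappa$.

Suppose that a Kleinian group $G$ contains $\rho(\Gamma_T)$ and a rotation as in the statement. Conjugating $A_0=\tau_1$ by the rotation and taking products shows that $G$ contains $\tau_\kappa$ for every $\kappa$ in $\Z[e^{2\pi i/3}]$, or for every $\kappa$ in $\Z[i]$. The first ring contains $-i\sqrt3$ and the second contains $-2i$. In either case $A_1$ and $\tau_\kappa A_2\tau_\kappa^{-1}$ violate Shimizu's lemma.
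\end{proof}

\subsection{The middle of a stack}
Having totally geodesic boundary, $M_T$ is an acylindrical pared manifold, with the four strings giving the parabolic locus. Its geometrically finite structures with no additional parabolics are the quasiconformal deformations of $\Gamma_T$ \cite{Mar}. They are parametrized continuously by the Teichm\"uller space of $\partial M_T$, through the conformal boundary.

In such a structure each of the two boundary subgroups is quasi-Fuchsian. One of its two conformal boundary surfaces is a conformal boundary surface of $M_T$, and the \textit{skinning map} $\sigma$ records the other. This map is holomorphic \cite{McM}. Thurston's bounded image theorem states that the skinning map of an acylindrical pared manifold has relatively compact image; see \cite{Kent} and \cite{BBCM}.

Identify the Teichm\"uller space of each four-punctured sphere with the unit disk $\mathbb{D}$, putting the totally geodesic structure at $0$. Then $\sigma\colon\mathbb{D}^2\to\mathbb{D}^2$ fixes $0$, and its image lies in a polydisk of some radius $r<1$. By the Schwarz lemma, in the maximum norm,
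\begin{equation}\label{schwarz}\|\sigma(x)\|\le r\|x\|.\end{equation}

Now let a hyperbolic link complement $M=\mathbb{H}^3/\Gamma$ contain a stack of height $n$. Let $F_0,\dots,F_n$ be its four-punctured spheres, and let $P_j$ be the copy of $M_T$ between $F_{j-1}$ and $F_j$. By Lemma \ref{incompressible}, each of $F_1,\dots,F_{n-1}$ is incompressible on both sides.

\begin{lemma}\label{pieces}
For $3\le j\le n-2$, the subgroup $\pi_1P_j<\Gamma$ is a quasiconformal deformation of $\Gamma_T$.
\end{lemma}

\begin{proof}
Let $\Gamma$ act on the Bass--Serre tree of its splitting along $F_1,\dots,F_{n-1}$. Call a vertex \textit{outer} if it corresponds to a piece other than $P_2,\dots,P_{n-1}$. The group $\pi_1P_j$ is finitely generated and fixes a vertex $v$, so it is not a virtual fiber group. By tameness and the covering theorem it is geometrically finite \cite{Can}.

Suppose that $\gamma\in\pi_1P_j$ is parabolic in $\Gamma$. If the corresponding link component misses the stack, then its whole peripheral group fixes an outer vertex. If it runs through the stack, then the only elements of its peripheral group that fix a vertex are the powers of the meridian, and these also fix an outer vertex. In both cases $\gamma$ fixes a path from $v$ to an outer vertex.

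The second vertex of this path corresponds to $P_{j\pm1}$, which is not outer, and $\gamma$ fixes two edges there. So in the totally geodesic structure on $P_{j\pm1}$, $\gamma$ stabilizes two distinct boundary planes. It is therefore a power of a meridian of the sphere between $P_j$ and $P_{j\pm1}$. Thus $\pi_1P_j$ has no additional parabolics.
\end{proof}

\begin{thm}\label{knots}\Knots\end{thm}

\begin{proof}
By Lemma \ref{pieces}, $\pi_1F_j$ is quasi-Fuchsian for $2\le j\le n-2$. Let $x_j^-$ and $x_j^+$ be its conformal boundary surfaces on the sides of $F_{j-1}$ and $F_{j+1}$ respectively, and put $d_j=\max(|x_j^-|,|x_j^+|)<1$. The modulus of a point of $\mathbb{D}$ depends only on its Teichm\"uller distance from $0$. The gluing maps, mutations included, are isotopic to isometries of the totally geodesic structures. So $d_j$ is the same whether we measure it from $P_j$ or from $P_{j+1}$.

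For $3\leq j\leq n-2$, the conformal boundary of $\pi_1P_j$ is $(x_{j-1}^-,x_j^+)$, and
$$\sigma(x_{j-1}^-,x_j^+)=(x_{j-1}^+,x_j^-).$$
Applying \eqref{schwarz} to $P_j$ and $P_{j+1}$ gives $d_j\le r\max(d_{j-1},d_j,d_{j+1})$ for $3\le j\le n-3$. As $r<1$, this means $d_j\le r\max(d_{j-1},d_{j+1})$, and by induction
$$d_j\le r^{\min(j-2,\,n-2-j)}.$$

Choose $\epsilon>0$ so that Lemma \ref{obstruction} applies to every deformation of $\Gamma_T$ whose conformal boundary has norm less than $\epsilon$. Choose $l$ with $r^l<\epsilon$, and let $N=2l+5$. These choices depend only on $T$. If $n\ge N$ then $d_{l+2}$ and $d_{l+3}$ are less than $\epsilon$, so the lemma applies to $\pi_1P_{l+3}$.

Therefore in any Kleinian group containing $\Gamma$, the cusp that contains the meridian $e_0$ of $P_{l+3}$ is not rigid. For a non-orientable orbifold covered by $M$, we apply this to its orientation cover. If $L$ is a knot then every orbifold covered by $M$ has just one cusp, so none has a rigid cusp. By \cite[Prop.~9.1]{NR}, $M$ has no hidden symmetries.
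\end{proof}

\begin{remark}
The height of the stack was used only to bring one copy of $M_T$ close to its totally geodesic structure. So for every $n\geq 1$, Lemma \ref{obstruction} also excludes hidden symmetries for a hyperbolic knot containing $T_n$ in which one of $S^{(1)},\dots,S^{(n)}$ is totally geodesic. Explicit values of $r$ and $\epsilon$ would give an explicit $N$.
\end{remark}

\end{document}
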